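\documentclass[12pt,draftclsnofoot,onecolumn,romanappendices,a4paper]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\mb}{\mathbf}
\newcommand{\ev}[2]{\langle #1\rangle_{\mathbf{#2}}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{A Short Derivation of the Degrees of Freedom of the Symmetric Multi-Relay MIMO Y Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we revisit the network in which three $M$-antenna users exchange pairwise messages through $K$ separate $N$-antenna relays. Ding, Yuan, and Liew obtained an achievable number of degrees of freedom (DoF) for this network by combining three precoder designs, each with its own solvability analysis. We prove their theorem with a single scheme that covers every $(M,N,K)$. Data symbols are polynomials in the entries of a matrix. Each relay antenna receives the value of a polynomial at one matrix and transmits its value at another, as in the aligned network diagonalization of Shomorony and Avestimehr. The proof is self-contained and needs only two short lemmas: a choice of basis for three subspaces, and a union bound. The scheme achieves every total DoF below $\min\{\frac{3M}{2},KN\}$. Hence the relay-cooperation upper bound, which was conjectured to be loose, is tight.
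\end{abstract}

\section{Introduction}
In multiway relaying, a relay forwards combinations of messages, and each user resolves them with the help of what it has sent. A basic model is the multiple-input multiple-output (MIMO) Y channel, with three users and one relay. Lee, Lim, and Chun \cite{LLC} introduced this model together with pairwise signal alignment, and Chaaban, Ochs, and Sezgin \cite{COS} found its degrees of freedom (DoF) for all antenna numbers. Chaaban and Sezgin \cite{CS} complemented pairwise exchanges with cyclic ones.

These schemes process all relay antennas jointly, which is impossible when the antennas belong to $K$ separate relays. Ding, Yuan, and Liew \cite{DYL} derived an achievable DoF for that case by solving interference neutralization equations for the relay matrices. Their proof uses three designs for different antenna ratios. Each design requires a block matrix of Kronecker products to have full rank, and a special channel at which the desired signals survive. Antenna disablement and symbol extension then complete the argument. We know of no other proof. For an intermediate range of antenna ratios their result lies below the relay-cooperation upper bound, and they conjectured that this bound is loose.

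Separate relays have also been studied in two-hop interference networks. Following the two-user result of Gou \emph{et al.} \cite{Gou}, Shomorony and Avestimehr \cite{SA} showed that relay separation costs no DoF there. In their \emph{aligned network diagonalization}, signals travel along monomials in the channel gains, as in \cite{CJ,Mot}, and the relays replace these monomials so that the first hop appears to be the inverse of the second. For constant channels their analysis uses real interference alignment \cite{Mot}, and thus metric Diophantine approximation. For the interference channel, Stotz and B\"olcskei \cite{SB} avoided that theory by superposing many symbols from a fixed polynomial alphabet and adjusting the superposition weights. Their argument rests on a theorem of Hochman on self-similar measures.

In this paper, we use the relay operation of \cite{SA} to give a short proof of the main theorem of \cite{DYL}. We borrow ideas from the above works, but the achievability proof invokes none of their results. Our contributions are the following.
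\begin{itemize}
\item We show that user-side processing turns the uplink and the downlink into a fixed integer network, up to one generic square matrix on each side. A substitution at the relays then removes both matrices. No neutralization equations are solved, and no antenna ratios are distinguished.
\item We handle noise by superposition as in \cite{SB}, but with independent random weights. A union bound then replaces both Diophantine approximation and Hochman's theorem.
\item We obtain the optimal DoF for every $(M,N,K)$. This contains the main theorem of \cite{DYL} and disproves the conjecture made there.
\end{itemize}

\textit{Notation}: Matrices and vectors are set in boldface, and $\mb I_n$ is the identity matrix of order $n$. Logarithms are to base $2$. User indices are taken modulo $3$.

\section{System Model}
\subsection{Channel Model}
The model is that of \cite{DYL}. Users $j=0,1,2$ have $M$ antennas each, relays $k=0,\dots,K-1$ have $N$ antennas each, and each user has an independent message for each other user. An uplink phase of $T$ channel uses is followed by a downlink phase of $T$ channel uses. One use of each is described by
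\begin{equation}
\mb y_{\mathrm R,k}=\sum_{j=0}^{2}\mb H_{k,j}\mb x_j+\mb z_{\mathrm R,k},
\qquad
\mb y_j=\sum_{k=0}^{K-1}\mb G_{j,k}\mb x_{\mathrm R,k}+\mb z_j,
\end{equation}
where $\mb H_{k,j}\in\mathbb C^{N\times M}$, $\mb G_{j,k}\in\mathbb C^{M\times N}$, and the noise is white Gaussian of fixed variance. Every node has power $P$, and a relay sees only its own received signal. The gains are drawn independently from a continuous distribution, stay constant, and are known to all nodes.

Call a finite list of complex numbers \emph{generic} if no nonzero polynomial with integer coefficients vanishes at it. A matrix, or a list of matrices, is generic if the list of all its entries is. As there are only countably many integer polynomials, the channel is generic with probability one, and every generic list can be extended to a longer one. Genericity is the only property of the channel that we use.

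\subsection{Degrees of Freedom}
A rate $R(P)$ is achievable if all six messages can carry $TR(P)$ bits with error probability tending to zero as $T\to\infty$. If $R(P)/\log P\to d$ as $P\to\infty$, the total DoF $d_{\rm sum}=6d/2=3d$ is achievable; the division by two accounts for the two phases. Let $d^{\rm opt}_{\rm sum}$ be the supremum of such values. Merging the relays into one node and applying the converse of \cite{COS} gives, as noted in \cite[Eq.~(5)]{DYL},
\begin{equation}\label{upper}
d^{\rm opt}_{\rm sum}\le\min\left\{\frac{3M}{2},KN\right\}.
\end{equation}
This bound is used only in Corollary~\ref{cor:opt}.

\section{Achievable DoF with Separate Relays}
\subsection{Conventional Exchange over an Ideal Network}\label{sec:ideal}
We begin with the noiseless single-relay exchange that the relays will imitate. It consists of pairwise exchanges \cite{LLC,COS} and at most one cyclic exchange \cite{CS}.

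Let $t=\min\{3M,2KN\}$ be the number of streams, and let $b\in\{0,1\}$ be its parity. Since $t\ge2$, we can write $(t-3b)/2=a_0+a_1+a_2$ with nonnegative integers that differ by at most one. Put
\begin{equation}
m_j=a_{j+1}+a_{j+2}+b,\qquad n=a_0+a_1+a_2+2b .
\end{equation}
The $m_j$ sum to $t$ and differ by at most one, so $m_j\le M$. Also, $n=\lceil t/2\rceil\le KN$.

Split the identity matrix as $\mb I_n=[\bm\Pi_0,\bm\Pi_1,\bm\Pi_2,\mb e,\mb e']$, where $\bm\Pi_j$ has $a_j$ columns, and define
\begin{equation}
\begin{gathered}
\mb E_0=[\bm\Pi_1,\bm\Pi_2,\mb e],\qquad
\mb E_1=[\bm\Pi_2,\bm\Pi_0,\mb e'],\qquad
\mb E_2=[\bm\Pi_0,\bm\Pi_1,\mb e+\mb e'],\\
\mb J=\mb I_n-\mb e'\mb e^T .
\end{gathered}
\end{equation}
If $b=0$, the columns $\mb e,\mb e'$ and all terms containing them are absent. In the \emph{ideal network}, user $j$ sends a vector $\mb s_j$ of $m_j$ symbols from an abelian group and observes
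\begin{equation}\label{ideal}
\mb E_j^T\mb J\mb p,\qquad\text{where}\quad \mb p=\mb E_0\mb s_0+\mb E_1\mb s_1+\mb E_2\mb s_2 .
\end{equation}

Each coordinate of $\mb p$ in block $\bm\Pi_j$ is the sum of one symbol of user $j+1$ and one of user $j+2$, and both users observe it. If $b=1$ and $c_j$ is the last symbol of user $j$, the last two coordinates of $\mb p$ are $c_0+c_2$ and $c_1+c_2$. Users $0,1,2$ then observe $c_0+c_2$, $c_1-c_0$, and $c_1+c_2$, respectively, so user $j+1$ learns $c_j$. Thus, once the users cancel their own symbols, each of the $t$ symbols has been delivered to another user.

\subsection{Main Result}
\begin{theorem}\label{thm}
For all $M,N,K\ge1$ and every generic channel, hence with probability one, every total DoF
\begin{equation}
d_{\rm sum}<\min\left\{\frac{3M}{2},KN\right\}
\end{equation}
is achievable.
\end{theorem}

We prove this in Section~\ref{sec:proof}. Its first consequence is the main theorem of \cite{DYL}.

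\begin{corollary}[{\cite[Theorem~1]{DYL}}]\label{cor:DYL}
With probability one, every total DoF below
\begin{equation}\label{dstar}
d^*_{\rm sum}=\min\left\{\frac{3M}{2},\
\max\left\{M+\frac{5MN}{9M+N},\frac{\sqrt{3K}N}{2}\right\},\
M+\frac{KN^2}{3M},\ KN\right\}
\end{equation}
is achievable.
\end{corollary}
\begin{proof}
The minimum in \eqref{dstar} includes the terms $\frac{3M}{2}$ and $KN$.
\end{proof}

\begin{corollary}\label{cor:opt}
With probability one, $d^{\rm opt}_{\rm sum}=\min\{\frac{3M}{2},KN\}$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm} with \eqref{upper}.
\end{proof}

\begin{remark}
Corollary~\ref{cor:opt} disproves the conjecture in \cite[Remark~3]{DYL}. For example, for $(M,N,K)=(2,1,3)$ we have $d^*_{\rm sum}=\frac52$ and $d^{\rm opt}_{\rm sum}=3$.
\end{remark}

\begin{remark}\label{rem:linear}
The relays in \cite{DYL} are linear, whereas ours demodulate and remodulate. If the gains are redrawn in each use of a symbol extension, our scheme becomes linear and has the same DoF (Appendix~II-A). Corollary~\ref{cor:DYL} therefore also holds in that setting, with linear processing. If the gains are constant, complex-linear zero forcing cannot always approach \eqref{dstar}, whatever the extension length (Appendix~II-B). Neither fact is needed to prove Theorem~\ref{thm}.
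\end{remark}

\section{Proof of Theorem 1}\label{sec:proof}
We align the signals so that the channel resembles the ideal network, choose a modulation, and then describe the relay operation and count the rate.

\subsection{Signal Alignment}
Use $m_j$ antennas at user $j$ and any $n$ of the relay antennas. Let $\mb H_j\in\mathbb C^{n\times m_j}$ and $\mb G_j\in\mathbb C^{m_j\times n}$ be the resulting uplink and downlink matrices of user $j$.

\begin{lemma}\label{lem:align}
There are $n\times n$ matrices $\mb A$ and $\mb B$, each generic, and $m_j\times m_j$ matrices $\mb U_j,\mb V_j$ such that
\begin{equation}\label{align}
\mb H_j\mb U_j=\mb A\mb E_j,\qquad
\mb V_j\mb G_j\mb B=\mb E_j^T\mb J,\qquad j=0,1,2 .
\end{equation}
\end{lemma}

The proof is in Appendix~I-A. By \eqref{align}, the ideal network is realized if the relays can turn $\mb A\mb p$ into $\mb B\mb p$. A single relay would multiply by $\mb B\mb A^{-1}$. With polynomial symbols, each antenna can do its part alone.

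\subsection{Polynomial Modulation}
The following random projection lemma, proved in Appendix~I-B, provides the protection against noise.

\begin{lemma}\label{lem:sep}
Let $\mathcal D\subset\mathbb C$ have at most $\Delta<\infty$ elements. There is a constant $\kappa$ such that, for every $r\ge1$, some $\theta_1,\dots,\theta_r\in\mathbb C$ of modulus at most $\kappa r\Delta^{r/2}$ satisfy
\begin{equation}\label{sep}
|\theta_1z_1+\dots+\theta_rz_r|\ge r
\quad\text{for all nonzero }(z_1,\dots,z_r)\in\mathcal D^r .
\end{equation}
\end{lemma}

Let $\bm\Xi$ be an $n\times n$ matrix of indeterminates. Let $\mathcal P(\ell,Q)$ be the set of polynomials in its entries with degree less than $\ell$ in each variable and integer coefficients in $[-Q,Q]$. Fix $\ell\ge1$ and put
\begin{equation}\label{sizes}
\Lambda=|\mathcal P(\ell,\ell)|=(2\ell+1)^{\ell^{n^2}},\qquad
\Delta=2\,|\mathcal P(\ell+1,4n\ell)|=2(8n\ell+1)^{(\ell+1)^{n^2}} .
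\end{equation}
Apply Lemma~\ref{lem:sep} to the set $\mathcal D$ of all values $f(\mb A)$ and $f(\mb B)$ with $f\in\mathcal P(\ell+1,4n\ell)$. For an $r$-tuple of polynomials $q=(f_1,\dots,f_r)$, define
\begin{equation}
\ev{q}{A}=\sum_{i=1}^r\theta_if_i(\mb A),\qquad
\ev{q}{B}=\sum_{i=1}^r\theta_if_i(\mb B).
\end{equation}
Tuples are added, and multiplied by polynomials, componentwise. The brackets are additive, and we apply them entrywise to vectors of tuples. Since evaluation respects products, every vector $\mb p$ of $n$ tuples satisfies
\begin{equation}\label{key}
\mb A\ev{\mb p}{A}=\ev{\bm\Xi\mb p}{A},\qquad
\mb B\ev{\mb p}{B}=\ev{\bm\Xi\mb p}{B}.
\end{equation}

The data alphabet and the detection alphabet are, respectively,
\begin{equation}
\mathcal X=\mathcal P(\ell,\ell)^r,\qquad \mathcal Q=\mathcal P(\ell+1,2n\ell)^r .
\end{equation}
Because $\mb A$ and $\mb B$ are generic, the difference of two distinct members of $\mathcal Q$ evaluates at either matrix to a nonzero vector in $\mathcal D^r$. By \eqref{sep}, nearest-point detection therefore recovers any $q\in\mathcal Q$ from $\ev{q}{A}$, or from $\ev{q}{B}$, in noise of modulus less than $r/2$.

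\subsection{Relaying by Substitution}\label{sec:relay}
Pair each uplink channel use with one downlink channel use. In each pair, the nodes act as follows.

\emph{1) Uplink.} User $j$ has data $\mb s_j\in\mathcal X^{m_j}$ and transmits $\mb U_j\ev{\mb s_j}{A}$. With $\mb p$ as in \eqref{ideal}, the noiseless signal at the $n$ relay antennas is, by \eqref{align} and \eqref{key},
\begin{equation}\label{up}
\sum_{j=0}^2\mb H_j\mb U_j\ev{\mb s_j}{A}=\mb A\ev{\mb p}{A}=\ev{\bm\Xi\mb p}{A}.
\end{equation}

\emph{2) Relays.} Every entry of $\mb p$ is a sum of two data symbols, so every entry of $\bm\Xi\mb p$ lies in $\mathcal Q$. Each antenna detects its own entry $q\in\mathcal Q$ and transmits $\ev{q}{B}$.

\emph{3) Downlink.} User $j$ applies $\mb V_j$. If the relay decisions are correct, its noiseless signal is
\begin{equation}\label{down}
\mb V_j\mb G_j\ev{\bm\Xi\mb p}{B}=\mb V_j\mb G_j\mb B\ev{\mb p}{B}=\ev{\mb E_j^T\mb J\mb p}{B}.
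\end{equation}
Every entry of $\mb E_j^T\mb J\mb p$ is a sum or difference of two data symbols, so it lies in $\mathcal Q$. The user detects these entries and thereby obtains its output \eqref{ideal} in the ideal network.

\subsection{Achievable DoF}
All $t$ symbols are delivered unless the noise at an active relay antenna, or at an output of some $\mb V_j$, has modulus at least $r/2$. This event does not depend on the data and is independent across the $T$ pairs of channel uses. Its probability $\epsilon_r$ tends to zero as $r\to\infty$, since the $\mb V_j$ do not depend on $r$.

Protect each stream with a code in $\mathcal X^T$ of Hamming distance greater than $3\epsilon_rT$. By the law of large numbers, the decoding error probability vanishes as $T\to\infty$. In the greedy (Gilbert) construction each codeword excludes at most $2^T|\mathcal X|^{3\epsilon_rT}$ words, so every stream achieves the rate
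\begin{equation}\label{rate}
(1-3\epsilon_r)\,r\log\Lambda-1 .
\end{equation}

For $q\in\mathcal Q$, both $\ev{q}{A}$ and $\ev{q}{B}$ have modulus at most $\kappa r^2\Delta^{r/2}\max_{z\in\mathcal D}|z|$. So every node uses power at most $\kappa'r^4\Delta^r$, even after a wrong decision, where $\kappa'$ does not depend on $r$. Take the largest $r$ for which this is at most $P$. Then $r\log\Delta/\log P\to1$ as $P\to\infty$, and by \eqref{rate} each stream has $\log\Lambda/\log\Delta$ DoF.

Finally, share the time equally among the six relabelings of the users. Each message then has $t/6$ streams on average, so we achieve
\begin{equation}
d_{\rm sum}=\frac t2\cdot\frac{\log\Lambda}{\log\Delta}.
\end{equation}
By \eqref{sizes}, this tends to $t/2=\min\{\frac{3M}{2},KN\}$ as $\ell\to\infty$. Smaller values are achieved by lowering the rate, and Theorem~\ref{thm} follows.\hfill$\square$

\section{Conclusion and Future Work}
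With polynomial symbols, separate relay antennas can imitate a single relay in the Y channel. This yields the theorem of \cite{DYL}, and the optimal DoF, from one scheme. Two questions remain.

\subsection{Finite Power}
Our alphabets are very large, so the DoF is approached only at very high power. The designs of \cite{DYL} are much cheaper to implement. It would be useful to know how much rate is lost to relay separation at moderate power.

\subsection{Linear Relays on Constant Channels}
Appendix~II-B shows that complex-linear zero forcing can lose DoF when the gains are constant. We have not determined the size of this loss for general $(M,N,K)$.

\appendices
\section{Proof of Lemmas 1 and 2}
\subsection{Proof of Lemma \ref{lem:align}}
We use one textbook fact, the invariance of transcendence degree: if two lists of equal length generate the same field over $\mathbb Q$ and one is generic, then so is the other.

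Write $\mb H=[\mb H_0,\mb H_1,\mb H_2]$. Choose an $n\times n$ matrix $\bm\Gamma$ such that $(\bm\Gamma,\mb H)$ is generic, and put $\mb H'=\bm\Gamma^{-1}\mb H$, with blocks $\mb H'_j$. By the fact above, $(\bm\Gamma,\mb H')$ is generic. Let $\mathbb F$ be the field generated by the entries of $\mb H'$, and let $S_j\subseteq\mathbb F^n$ be the column space of $\mb H'_j$.

Ranks are decided by minors, which are integer polynomials, so the $S_j$ are in general position. Their codimensions are $a_j+b$. Any two of these sum to at most $n$, and all three sum to $n+b\ge n$. Hence
\begin{equation}
S_i+S_j=\mathbb F^n\quad(i\ne j),\qquad S_0\cap S_1\cap S_2=\{\mb 0\},
\end{equation}
and $W_j=S_{j+1}\cap S_{j+2}$ has dimension $a_j$. If $b=1$, then $\dim S_2=a_0+a_1+1$, so we can pick $\mb w\in S_2\setminus(W_0+W_1)$ and write $\mb w=\mb u+\mb v$ with $\mb u\in S_0$ and $\mb v\in S_1$. If $b=0$, omit $\mb u,\mb v,\mb w$ and their coefficients below. Let $\mb A'\in\mathbb F^{n\times n}$ have as its columns bases of $W_0,W_1,W_2$, followed by $\mb u,\mb v$.

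To see that $\mb A'$ is invertible, suppose that $\mb w_0+\mb w_1+\mb w_2+\alpha\mb u+\beta\mb v=\mb 0$ with $\mb w_j\in W_j$. Then
\begin{equation}
\mb w_0+\beta\mb w=(\beta-\alpha)\mb u-\mb w_1-\mb w_2\ \in\ S_2\cap S_0=W_1 .
\end{equation}
The choice of $\mb w$ forces $\beta=0$, and then $\mb w_0\in W_0\cap W_1=\{\mb 0\}$. Exchanging the roles of users $0$ and $1$ gives $\alpha=0$ and $\mb w_1=\mb 0$, and so $\mb w_2=\mb 0$.

By construction the columns of $\mb A'\mb E_j$ lie in $S_j$, so $\mb A'\mb E_j=\mb H'_j\mb U_j$ for some $\mb U_j$. Thus $\mb A=\bm\Gamma\mb A'$ satisfies $\mb H_j\mb U_j=\mb A\mb E_j$. As $\mb A'$ is invertible over $\mathbb F$, the lists $(\mb A,\mb H')$ and $(\bm\Gamma,\mb H')$ generate the same field. Hence $\mb A$ is generic.

The same argument for the $\mb G_j^T$ gives a generic $\mb C$ and matrices $\mb V_j$ with $\mb G_j^T\mb V_j^T=\mb C\mb E_j$. Then $\mb B=(\mb C^T)^{-1}\mb J$ satisfies \eqref{align}. Since $\mb J$ is an invertible integer matrix, $\mb B$ generates the same field as $\mb C$ and is generic.\hfill$\square$

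\subsection{Proof of Lemma \ref{lem:sep}}
Let $\delta>0$ be a lower bound on the moduli of the nonzero elements of $\mathcal D$. Draw the $\theta_i$ independently and uniformly from the disc about $0$ of radius $\rho=2r\Delta^{r/2}/\delta$. Fix a vector in $\mathcal D^r$ with some $z_i\ne0$. Given the other weights, \eqref{sep} fails for this vector only if $\theta_i$ lies in a certain disc of radius at most $r/\delta$. This has probability at most $(r/(\delta\rho))^2=\frac14\Delta^{-r}$. There are at most $\Delta^r$ vectors, so \eqref{sep} holds with probability at least $\frac34$. We may take $\kappa=2/\delta$.\hfill$\square$

\section{Symbol Extension and Linear Relays}
Here we justify Remark~\ref{rem:linear}. In the linear framework of \cite[Sec.~II-C and App.~II]{DYL}, all nodes apply complex-linear maps to blocks of $L$ channel uses. A total DoF of $3D/L$ is attained if every message obtains $D$ streams that are free of interference after self-interference is cancelled.

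\subsection{Varying Gains}
Let $\mathcal L_\ell$ be the space of complex polynomials in $\bm\Xi$ of degree less than $\ell$ in each variable, and let $L=\dim\mathcal L_{\ell+1}=(\ell+1)^{n^2}$. Suppose the gains are drawn independently in each of $L$ uses. Run the proof of Lemma~\ref{lem:align} for all uses at once, choosing the $L$ matrices $\bm\Gamma$ jointly generic with all the gains. The same field argument shows that the lists $(\mb A^{(l)})_{l=1}^L$ and $(\mb B^{(l)})_{l=1}^L$ are generic.

The evaluation map $\Phi_A:\mathcal L_{\ell+1}\to\mathbb C^L$, $f\mapsto(f(\mb A^{(l)}))_l$, is then invertible. Indeed, its determinant in the monomial basis is a signed sum of $L!$ distinct monomials in a generic list. The same holds for $\Phi_B$.

Take data symbols in $\mathcal L_\ell$, and in use $l$ read the brackets of Section~\ref{sec:relay} as evaluation at $\mb A^{(l)}$ and $\mb B^{(l)}$. By \eqref{up}, each relay antenna receives $\Phi_Aq$, where $q\in\mathcal L_{\ell+1}$ is its entry of $\bm\Xi\mb p$. It multiplies this vector by $\Phi_B\Phi_A^{-1}$. By \eqref{down}, the users obtain \eqref{ideal} on applying $\Phi_B^{-1}$. All operations are linear, and each symbol consists of $\ell^{n^2}$ scalar streams. Concatenating the six relabelings gives the total DoF $\frac t2\big(\frac{\ell}{\ell+1}\big)^{n^2}$, which tends to $\frac t2$.

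\subsection{Constant Gains}
The following obstruction is similar to one found for two-hop interference channels in \cite{IFA}. Let $(M,N,K)=(1,1,2)$, so that $d^*_{\rm sum}=\frac32$. With relay matrices $\mb F_0,\mb F_1\in\mathbb C^{L\times L}$, the channel from user $j$ to user $i$ is $\mb C_{ij}=G_{i,0}H_{0,j}\mb F_0+G_{i,1}H_{1,j}\mb F_1$. The linear framework asks for $\mb U_{jk}\in\mathbb C^{L\times D}$ and $\mb V_i\in\mathbb C^{2D\times L}$ such that, for all distinct users $i,j,k$,
\begin{equation}\label{lin}
\mb V_i\mb C_{ij}\mb U_{jk}=\mb 0,\qquad
\rank\big(\mb V_i[\mb C_{ij}\mb U_{ji},\ \mb C_{ik}\mb U_{ki}]\big)=2D .
\end{equation}
Then $\mb V_i$ has rank $2D$ and $\mb U_{jk}$ has rank $D$, so $\rank\mb C_{ij}\le(L-2D)+(L-D)$ for $i\neq j$. Writing a semicolon for vertical stacking, \eqref{lin} also gives $\rank[\mb C_{01},\mb C_{02}]\ge2D$ and $\rank[\mb C_{10};\mb C_{20}]\ge2D$.

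By genericity, the coefficient vectors $(G_{i,0}H_{0,j},G_{i,1}H_{1,j})$ are pairwise linearly independent. So $\mb C_{10}$ and $\mb C_{20}$ are linear combinations of $\mb C_{01}$ and $\mb C_{02}$, whence $\rank[\mb C_{01};\mb C_{02}]\ge2D$. Moreover, $\mb C_{10}=\mb X+\mb Y$, where $\mb X$ and $\mb Y$ are nonzero scalar multiples of $\mb C_{01}$ and $\mb C_{02}$. The Frobenius rank inequality for the product $[\mb I_L,\mb I_L]\,\mathrm{diag}(\mb X,\mb Y)\,[\mb I_L;\mb I_L]$ yields
\begin{equation}
\begin{aligned}
4D&\le\rank[\mb X,\mb Y]+\rank[\mb X;\mb Y]\\
&\le\rank\mb X+\rank\mb Y+\rank(\mb X+\mb Y)\le3(2L-3D).
\end{aligned}
\end{equation}
Therefore $3D/L\le\frac{18}{13}<\frac32$ for every $L$.

\end{document}
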